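\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Gau}{\underline{\Gamma}}
\newcommand{\qn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\chr}{char}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
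\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{s}[theorem]{}

\begin{document}
\title{Shapes of the connected components of the AR-quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 13C14, 16G70; Secondary 13D02, 13H10}
\keywords{Auslander-Reiten quiver, tree class, complete intersections, Betti numbers, stable cohomology}

\begin{abstract}
Let $(A,\m)$ be a complete equicharacteristic Gorenstein isolated singularity of codimension at least two, with $k=A/\m$ algebraically closed. We study the shapes of the components of its stable AR (Auslander-Reiten) quiver. If $A$ is a complete intersection and $\chr k\neq 2$, we show that every component is $\ZZ A_\infty$ or a tube, unless $A$ is $k[[x,y]]/(xy,x^r+y^s)$ or $k[[x,y,z]]/(xy,x^r+y^s+z^2)$. These rings are genuine exceptions. This is an analogue, in every dimension, of Erdmann's theorem on wild blocks. For arbitrary $A$ we show that in a component of any other shape the Betti numbers have maximal growth. In characteristic zero, a quasi-homogeneous $A$ of dimension at least two with such a component is a rational singularity. If moreover $A$ is standard graded, it is the cone over a del Pezzo variety of degree at least five.
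\end{abstract}
\maketitle

\section{Introduction}
Let $(A,\m)$ be a complete Gorenstein isolated singularity. Its AR-quiver $\Gamma(A)$ records the indecomposable maximal Cohen-Macaulay (MCM) modules and the irreducible maps between them, see \cite{Y}. Deleting the vertex $[A]$ gives the stable quiver $\Gau(A)$. When $A$ has infinite representation type, the first question about this quiver is what its components look like.

Call a component \emph{quasi-serial} if it is $\ZZ A_\infty$ or a tube $\ZZ A_\infty/\langle\tau^r\rangle$. For group algebras the question has a complete answer. Webb \cite{W} listed the possible tree classes, and Erdmann \cite{Er} proved that all stable components of a wild block are quasi-serial. For commutative rings much less is known. Hypersurfaces were studied by Dieterich \cite{D}, see also Roy \cite{R}. For Artin complete intersections, Kerner and Zacharia \cite{KZ} showed that the tree class of an infinite component is Euclidean or infinite Dynkin. Bergh and Erdmann \cite{BE} settled the rings $k[x_1,\ldots,x_c]/(x_1^a,\ldots,x_c^a)$. Puthenpurakal \cite{P} proved that many classes of modules, defined by periodicity, complexity or curvature, fill up whole components. He also described the components in dimension two \cite[Theorem 1.15]{P}, and left the other dimensions open.

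\begin{s}\label{hyp}
Throughout, $(A,\m)$ is a complete equicharacteristic Gorenstein isolated singularity of dimension $d\geq0$, and $k=A/\m$ is algebraically closed. Artin rings are allowed. We assume that $A$ has codimension at least two, so it is not a hypersurface.
\end{s}

Our results fall into three groups.

\medskip\noindent\textbf{I:} \emph{Complete intersections.} Here we obtain a full classification.

\begin{theorem}\label{ci}
(with hypotheses as in \ref{hyp}.) Let $A$ be a complete intersection of codimension $c$.
\begin{enumerate}[\rm(1)]
\item If $c\geq3$ or $d\geq2$ then every component of $\Gau(A)$ is quasi-serial.
\item Let $\chr k\neq2$. Then $\Gau(A)$ has a component which is not quasi-serial if and only if, for some $r,s\geq2$, the ring $A$ is isomorphic to
\[
k[[x,y]]/(xy,\ x^r+y^s)\qquad\text{or}\qquad k[[x,y,z]]/(xy,\ x^r+y^s+z^2).
\]
\end{enumerate}
\end{theorem}

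The rings in (2) are tame. The first are special biserial, and for the second see \cite{DG}. So, in characteristic different from two, Erdmann's theorem holds for these complete intersections in every dimension.

\medskip\noindent\textbf{II:} \emph{Modules which are not extremal.} As in \cite{P}, a module $M$ is \emph{extremal} if its Betti numbers grow as fast as those of $k$. This means $\cx M=\cx k$ if $A$ is a complete intersection, and $\curv M=\curv k$ otherwise. Here $\cx$ is complexity and $\curv$ is curvature.

\begin{theorem}\label{ext}
(with hypotheses as in \ref{hyp}.) If a component of $\Gau(A)$ is not quasi-serial, then $d\neq2$ and all its modules are extremal.
\end{theorem}

This determines the shape of the components of periodic modules, of modules with bounded Betti numbers, and of modules of non-maximal complexity or curvature, which were singled out in \cite{P}. Green and Zacharia \cite{GZ} treated bounded Betti numbers over self-injective algebras. The following consequence was known for $d=2$ \cite[Theorem 1.15]{P}.

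\begin{corollary}\label{poinc}
Let $M$ be a non-free indecomposable MCM module which is not extremal. The middle term of the AR-sequence ending at $M$ has at most two non-free indecomposable summands. If the Poincar\'e series of $M$ is rational, then the Poincar\'e series of all modules in its component are rational, with a common denominator.
\end{corollary}

\noindent\textbf{III:} \emph{Quasi-homogeneous singularities.}

\begin{s}\label{graded}
In addition to \ref{hyp}, assume that $\chr k=0$ and that $A$ is the completion of a finitely generated algebra $R=\bigoplus_{i\geq0}R_i$ with $R_0=k$. Let $a(R)$ be its $a$-invariant and let $\delta$ be the least $i>0$ with $R_i\neq0$.
\end{s}

\begin{theorem}\label{gr}
(with hypotheses as in \ref{graded}.) Let $d\geq2$. If $\Gau(A)$ has a component which is not quasi-serial, then $d\geq3$ and
\[
a(R)\leq-(d-2)\delta .
\]
In particular $A$ is a rational singularity. If $R$ is standard graded then $\Proj R$ is a del Pezzo variety of degree at least five.
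\end{theorem}

The theorem covers all modules, graded or not. The bound is attained. Indeed, for the cubic Veronese subring of $k[[x,y,z]]$ the stable category is the cluster category of the quiver $Q$ with two vertices and three parallel arrows \cite{KR}, and so $\Gau(A)$ has a component $\ZZ Q$.

We do not classify the extremal components over every Gorenstein ring. For rings which are not complete intersections, this remains open when $d\leq1$, and when $d\geq3$ and $A$ is not quasi-homogeneous.

The proofs begin with the factorization property of irreducible maps found by Auslander and Reiten \cite{AR1}. It is also the basic tool of \cite{Er} and \cite{BE}, where it is tested against periodic modules. Those need not exist over a Gorenstein ring. We test it instead against all shifts of $k$, and use the multiplication in the stable cohomology of $k$. This shows that an irreducible map is injective on $\Ext^n(-,k)$ for all large $n$, or surjective for all large $n$. It replaces the comparison of monomorphisms and epimorphisms made for Artin algebras in \cite{GZ} and \cite{KZ}.

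The paper is arranged as follows. Section two contains preliminaries. In section three we introduce tight maps. In section four we analyze a component combinatorially and prove Theorem \ref{ext}. Theorem \ref{ci} is proved in section five and Theorem \ref{gr} in section six.

\section{Some preliminaries}

\begin{s}\label{T}
Let $\T$ be the stable category of MCM $A$-modules, identified with the singularity category \cite{Bu}. Thus every finitely generated module, in particular $k$, is an object of $\T$. The shift is $[1]=\Syz_{-1}$, and we suppress shifts when composing maps. The category $\T$ is Hom-finite and Krull-Schmidt, with Serre functor $[d-1]$. So $\tau=[d-2]$, and an indecomposable $Y$ has an AR-triangle
\[
\tau Y\to E_Y\to Y\xrightarrow{\eta}\tau Y[1].
\]
Here $E_Y$ is the middle term of the AR-sequence with free summands removed. If $X\neq0$ is a summand of $E_Y$ then the components $\tau Y\to X$ and $X\to Y$ are irreducible in $\T$, and every irreducible map ending at $Y$ arises in this way. An indecomposable $X$ occurs in $E_Y$ as often as $Y$ occurs in $E_{\tau^{-1}X}$. See \cite[I.4]{H} and \cite[Chapter 5]{Y}.
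\end{s}

\begin{s}
For $M\in\T$ and $n\in\ZZ$ put $V^n(M)=\Hom_\T(M,k[n])$ and $\beta_n(M)=\dim_kV^n(M)$. These numbers are the ranks in the minimal complete resolution of $M$. They are all positive if $M\neq0$. For $n\geq0$ and $M$ an MCM module without free summands, $\beta_n(M)$ and $\beta_{-n-1}(M)$ are the $n^{th}$ Betti numbers of $M$ and of $M^*=\Hom_A(M,A)$.

Let $\tau$ act on sequences by $(\tau b)_n=b_{n-d+2}$, so that $\beta(\tau M)=\tau\beta(M)$. Write $b\prec b'$ if $b_n<b'_n$ for all $n\gg0$, and write $M\prec N$ if $\beta(M)\prec\beta(N)$.
\end{s}

\begin{s}
Put $\E=\Ext_A(k,k)$ and $\Sc=\bigoplus_nV^n(k)$. Superscripts on these algebras denote degrees. The algebra $\E$ is the enveloping algebra of the homotopy Lie algebra $\pi$ of $A$, and it has a PBW basis \cite[Section 10]{Av2}. We have $\pi^2\neq0$, and non-zero elements of $\pi^2$ are non-zero-divisors in $\E$. The natural map $\E\to\Sc$ is injective, and
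\begin{equation}\label{dimS}
\dim\Sc^n=\dim\E^n+\dim\E^{d-1-n},
\end{equation}
see \cite[Sections 5 and 6]{AV}.
\end{s}

The next lemma is proved in \cite{AV} under a depth condition on $\E$. We need it without that condition.

\begin{lemma}\label{S}
Let $\I$ be spanned by the homogeneous $\theta\in\Sc$ with $\Sc^n\theta=0$ for $n\gg0$. Then $\I$ is a two-sided ideal, $\Sc=\E\oplus\I$ and $\I\cdot\I=0$. In particular $\I^n=\Sc^n$ for $n<0$, $\I^n=0$ for $n\geq d$, and $k$ is indecomposable in $\T$.
\end{lemma}
\begin{proof}
\emph{Claim:} $\Sc^n\Sc^{-m}=0$ if $m>d$ and $n\geq m+d$.

First let $d=0$ and put $B=A/\soc A$, so $B\cong k[1]$. By \cite{LA} the map $A\to B$ is Golod, and hence $\Ext_B(k,k)\to\Ext_A(k,k)$ is surjective. An element $\theta\in\Sc^{-m}$ is represented by a map of $B$-modules $B\to N=\Syz^A_{m-1}(k)$. Put $i=n-m+1\geq1$. The surjection above factors in degree $n$ as
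\[
\Ext^i_B(\Syz^B_{m-1}(k),k)\to\Ext^i_B(N,k)\to\Ext^i_A(N,k)=\Sc^n.
\]
So for $\xi\in\Sc^n$ the product $\xi\theta$ comes from $\Ext^i_B(B,k)=0$.

In general, let $\bar A$ be the quotient of $A$ by a maximal regular sequence which is linearly independent modulo $\m^2$. The functor $F=-\otimes^{\mathbf L}_A\bar A$ satisfies $V^n(M)=V^n(FM)$, naturally in $M$, and $Fk\cong\bigoplus_{i=0}^dk[i]^{\binom di}$. For $\theta\in\Sc^{-m}$ the matrix $F\theta$ has entries of degree at most $d-m<0$. The entries of $\xi\theta\in V^{n-m}(Fk)$ have degree at least $n-m-d\geq0$. They vanish by the case $d=0$. This proves the Claim.

Clearly $\I$ is a two-sided ideal, and by the Claim it contains $\Sc^{-m}$ for $m>d$. As $\E$ has a non-zero-divisor of degree two, $\I\cap\E=0$. So $\dim\I^n\leq\dim\E^{d-1-n}$. Serre duality gives a non-degenerate form $(\xi,\theta)\mapsto\tr(\xi\theta)$ of degree $d-1$ on $\Sc$. The space $\I^\perp=\{\theta\mid\tr(\I\theta)=0\}$ is a left ideal which vanishes in large degrees. Hence $\I^\perp\subseteq\I$. By \eqref{dimS} we have $\dim(\I^\perp)^n\geq\dim\E^{d-1-n}$. Therefore $\I=\I^\perp$ and $\Sc=\E\oplus\I$. Finally $\tr(\Sc\cdot\I\cdot\I)=0$ gives $\I\cdot\I=0$, and so $\Sc^0$ is local.
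\end{proof}

The idea of the following lemma is due to Avramov \cite{Av1}.

\begin{lemma}\label{crit}
If a homogeneous $\xi\in\Sc\setminus\I$ factors through a shift of $M$, then $M$ is extremal.
\end{lemma}
\begin{proof}
After multiplying by a large power of a non-zero element of $\pi^2$, we may assume $0\neq\xi\in\E$. There is an integer $l$ with $\dim\E^n\xi\leq\beta_{n+l}(M)$ for all $n$. The associated graded algebra of $\E$ for the PBW filtration is free graded-commutative on a basis of $\pi$. The leading form of $\xi$ involves finitely many odd basis elements, say of degrees $n_1,\ldots,n_t$. Multiplication by this form is injective on the subalgebra generated by all the other basis elements. Thus, coefficientwise,
\[
\sum_n\dim(\E^n\xi)z^n\ \geq\ P_k(z)\Big/\prod_i(1+z^{n_i}),
\]
where $P_k$ is the Poincar\'e series of $k$. So $\cx M\geq\cx k$ and $\curv M\geq\curv k$. The reverse inequalities always hold \cite[4.2.4]{Av2}.
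\end{proof}

\begin{s}\label{add}
Let $Y$ be indecomposable. A map $w\colon\tau Y[1]\to k[n]$ satisfies $w\eta\neq0$ only if it is an isomorphism. Also $k$ is not periodic, since $A$ is not a hypersurface. The long exact sequence of the AR-triangle therefore gives
\begin{equation}\label{mesh}
\beta(Y)+\tau\beta(Y)=\beta(E_Y)+\epsilon(Y),\qquad\epsilon_n(Y)\geq0.
\end{equation}
Here $\sum_n\epsilon_n(Y)$ is $2$ if $Y$ is a shift of $k$, and is $0$ otherwise. So $0\to V^n(Y)\to V^n(E_Y)\to V^n(\tau Y)\to0$ is exact for $|n|\gg0$. In particular $E_Y\neq0$. By \eqref{mesh} and \ref{T}, complexity and curvature are constant on each component of $\Gau(A)$.
\end{s}

\section{Tight maps}

\begin{s}\label{tight}
Let $f\colon X\to Y$ be a non-isomorphism in $\T$, with triangle
\[
X\xrightarrow{f}Y\xrightarrow{g}C\xrightarrow{\partial}X[1].
\]
Call a map $u\colon C\to W$ \emph{low} if $ug=0$, that is, if $u$ factors through $\partial$. Otherwise call it \emph{high}. We say $f$ is \emph{tight} if there is a finite set $\F$ of indecomposables such that $\partial$ factors through every high map $C\to W$ for which $W$ has no summand in $\F$.

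Let $f$ be tight. Elements of $V^n(C)$ will be called \emph{classes of degree $n$}. The degree $n$ is \emph{good} if $k[n]\notin\F$, which holds for all but finitely many $n$. We record two facts.
\begin{enumerate}[(a)]
\item If $u$ is a high class of good degree, then $\partial=ju$ for some $j$. So every low class lies in $\Sc u$, and $uv\neq0$ for every $v\colon k[m]\to C$ with $\partial v\neq0$.
\item If there is a non-zero low class of degree $n$, then by Serre duality there is $v\colon k[n-d+1]\to C$ with $\partial v\neq0$.
\end{enumerate}
We say $f$ is \emph{mixed} if high classes occur in infinitely many degrees, and so do non-zero low classes.
\end{s}

\begin{lemma}\label{oct}
For every $u\colon C\to W$ there is a factorization $f=\psi\phi$ with $ug\psi=0$, such that $\partial$ factors through $u$ if $\phi$ is a split mono. In particular an irreducible map is tight, with $\F=\emptyset$.
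\end{lemma}
\begin{proof}
Form triangles $Z\xrightarrow{\psi}Y\xrightarrow{ug}W$ and $K\to C\xrightarrow{u}W$. The octahedral axiom gives a triangle $X\xrightarrow{\phi}Z\to K\to X[1]$ with $\psi\phi=f$, whose last map is the composite $K\to C\to X[1]$. If $\phi$ is a split mono then this composite vanishes, so $\partial$ factors through $u$. If $\psi$ is a split epi then $u$ is low.
\end{proof}

The following is the main result of this section.

\begin{proposition}\label{dir}
Let $f\colon X\to Y$ be tight. Consider the two conditions:
\begin{enumerate}
\item[\rm(L$_n$)] all classes of degree $n$ are low;
\item[\rm(H$_n$)] all non-zero classes of degree $n$ are high.
\end{enumerate}
\begin{enumerate}[\rm(1)]
\item Either {\rm(L$_n$)} holds for all $n\gg0$, or {\rm(H$_n$)} holds for all $n\gg0$. Accordingly, for $n\gg0$ we have an exact sequence
\begin{align*}
&0\to V^n(Y)\to V^n(X)\to V^{n+1}(C)\to0,\quad\text{and so }X\succ Y;\quad\text{or}\\
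&0\to V^n(C)\to V^n(Y)\to V^n(X)\to0,\quad\text{and so }X\prec Y.
\end{align*}
If $f$ is not mixed, the same alternative holds for $n\ll0$.
\item If $f$ is mixed then $X$ or $C$ is extremal.
\item If $f$ is mixed and $C$ is not extremal, then {\rm(L$_n$)} holds for $n\gg0$ and {\rm(H$_n$)} holds for $n\ll0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Suppose that high classes and non-zero low classes both occur in arbitrarily large degrees. Apply \ref{tight}(a) to a given low class $u'$ and a high class $u$ of larger good degree. We get $u'\in\I u$, since $\Sc^{<0}\subseteq\I$. Hence
\begin{equation}\label{lowI}
u'v\in\I\quad\text{for every low class $u'$ and every }v\colon k[m]\to C.
\end{equation}
Now let $u$ be any class, of degree $n$ say. By \ref{tight}(b) there is $v\colon k[m]\to C$ with $m>n$ and $\partial v\neq0$. Then $uv\in\I$. So $\xi uv=0$ for all $\xi\in\Sc$ of large degree, and by \ref{tight}(a) all these classes $\xi u$ are low. Fix $v_0\colon k[m_0]\to C$ with $\partial v_0\neq0$. By \eqref{lowI}, $\xi uv_0$ lies in $\I$, so it vanishes when $\xi$ has large degree. Thus $uv_0\in\I$ for every class $u$. But if $u$ is high of large degree, then $uv_0$ is non-zero of large degree, and so it is not in $\I$. This contradiction proves the first assertion. The others follow from the long exact sequence and the definition of mixed.

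(2) and (3). Suppose that high classes occur in arbitrarily large degrees, or that non-zero low classes occur in arbitrarily negative degrees. By \ref{tight}(a),(b) we can then find $u$ and $v$ with $uv\neq0$ of degree at least $d$. By Lemma \ref{crit}, $C$ is extremal. This proves (3). In the remaining case there are non-zero low classes $w\partial$ of arbitrarily large degree. Fix a high class $u$ of good degree and write $\partial=ju$. Then $wj\in\Sc$ is non-zero, has large degree and factors through $X[1]$. So $X$ is extremal.
\end{proof}

A pair of tight maps $\tau^lY\to X\to Y$ with $l\geq1$ will be called \emph{balanced} if $\tau^lY\prec X\prec Y$ or $\tau^lY\succ X\succ Y$.

\begin{lemma}\label{bal}
In a balanced pair at least one map is mixed. The case $\tau^lY\prec Y$ occurs only if $d\geq3$, and the case $\tau^lY\succ Y$ only if $d\leq1$.
\end{lemma}
\begin{proof}
We have $\beta_n(\tau^lY)=\beta_{n-l(d-2)}(Y)$. There is no infinite strictly decreasing sequence of positive integers, which gives the second assertion. If neither map is mixed, the strict inequality between $\beta_n(\tau^lY)$ and $\beta_n(Y)$ also holds for $n\ll0$. There it is impossible for the same reason.
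\end{proof}

\section{Arms, stars and the proof of Theorem \ref{ext}}

Let $\C$ be a component of $\Gau(A)$ and let $Y\in\C$. Call a non-zero summand $X$ of $E_Y$ \emph{small} if $X\prec Y$ and $X\prec\tau Y$. For $p\geq0$ put $\qn p=1+\tau+\cdots+\tau^{p-1}$, an operator on sequences, with $\qn0=0$.

\begin{lemma}\label{arm}
Let $X$ be a small summand of $E_Y$. Then there are $p\geq2$ and indecomposables $X_0=Y$, $X_1=\tau^{-1}X,\ldots,X_{p-1}$ such that, with $X_p=0$,
\[
E_{X_j}=X_{j-1}\oplus\tau X_{j+1}\qquad(1\leq j<p),
\]
and $\tau X_{j+1}$ is small in $E_{X_j}$ if it is non-zero. If $e=\beta(X_{p-1})$ then $\beta(X_j)=\qn{p-j}e$ in all degrees $|n|\gg0$.
\end{lemma}

We call $X_1,\ldots,X_{p-1}$ an \emph{arm} at $Y$. Note that $X_{j-1}$ is not small in $E_{X_j}$.

\begin{proof}
Each indecomposable summand $N$ of $X_1$ has $Y$ as a summand of $E_N$, so $\beta(Y)\leq\beta(N)+\tau\beta(N)$. Since $\beta(X_1)+\tau\beta(X_1)\prec2\beta(Y)$, the object $X_1$ is indecomposable. Write $E_{X_1}=Y\oplus\tau X_2$. By \eqref{mesh}, $\tau X_2$ is zero or small. So we may iterate.

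Suppose the process never stops. Put
\[
D_j=\beta(X_j)-\beta(X_{j+1}),\qquad D'_j=\beta(X_j)-\tau\beta(X_{j+1}).
\]
By \eqref{mesh} we have $\tau D_j\geq D_{j-1}$ and $D'_j\geq D'_{j-1}$ in every degree. Choose $n$ such that $D_0$ and $D'_0$ are positive in all degrees $\geq n$. If $d\geq2$ then $(D_j)_n\geq(D_0)_{n+j(d-2)}>0$, so $\beta_n(X_j)$ strictly decreases with $j$. If $d\leq2$ then
\[
\beta_n(\tau^jX_j)-\beta_n(\tau^{j+1}X_{j+1})=(D'_j)_{n+j(2-d)}>0,
\]
so $\beta_n(\tau^jX_j)$ strictly decreases with $j$. Both are absurd. The last assertion follows from \eqref{mesh} by descending induction on $j$.
\end{proof}

\begin{proposition}\label{tri}
At least one of the following holds.
\begin{enumerate}[\rm(i)]
\item $\C$ is quasi-serial.
\item There are $Y\in\C$ and a summand $X$ of $E_Y$ such that the pair of irreducible maps $\tau Y\to X\to Y$ is balanced.
\item $\C$ is a \emph{star}: for some $Y\in\C$, the object $E_Y$ is the sum of three small summands.
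\end{enumerate}
\end{proposition}
\begin{proof}
Assume (ii) fails, and let $E_Y=X\oplus X'$ with $X,X'\neq0$. By Proposition \ref{dir}(1), either $X$ is small, or $X\succ Y$ and $X\succ\tau Y$. In the latter case $X'$ is small by \eqref{mesh}. As small summands are indecomposable, $E_Y$ has at most three indecomposable summands. If it has three then each of them is small, and (iii) holds.

So assume that each $E_Y$ has at most two summands. By Lemma \ref{arm} there is $M_1\in\C$ with $E_{M_1}$ indecomposable. Put $M_0=0$ and define $M_{j+1}$ by $E_{M_j}=M_{j-1}\oplus\tau M_{j+1}$. By induction and \eqref{mesh},
\begin{equation}\label{serial}
\beta_n(M_j)=\sum_{i=0}^{j-1}\beta_{n+i(d-2)}(M_1)\qquad\text{for }|n|\gg0.
\end{equation}
So each $M_j$ with $j\geq1$ is non-zero, and hence indecomposable. For $j\geq2$, $M_{j-1}$ is the only small summand of $E_{M_j}$. It follows that $\tau^lM_j\cong M_i$ if and only if $i=j$ and $\tau^lM_1\cong M_1$. Thus $\C$ is $\ZZ A_\infty$ or a tube.
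\end{proof}

\begin{s}\label{star}
Let $\C$ be a star with center $Y$ and arms $X^i_1,\ldots,X^i_{p_i-1}$, for $i=1,2,3$. These vertices and $Y$ meet all $\tau$-orbits of $\C$. Suppose $X^i_j\cong\tau^lX^{i'}_{j'}$. Passing repeatedly to the unique non-small summand of the middle term, we get $j=j'$ and $Y\cong\tau^lY$. Moreover $X^i_1\not\cong X^{i'}_1$ for $i\neq i'$, since $Y$ occurs only once in $E_{X^i_1}$.
\end{s}

\begin{lemma}\label{startight}
In a star, for $i\neq i'$ and $1\leq j<p_{i'}$, a composite of irreducible maps
\[
f\colon\ \tau X^i_1\xrightarrow{f_0}Y\to X^{i'}_1\to\cdots\to X^{i'}_j
\]
is tight.
\end{lemma}
\begin{proof}
Write $X_t=X^{i'}_t$ and $f=hf_0$.

\emph{Claim:} For any irreducible map $h_t\colon X_{t-1}\to X_t$, the map $\Hom(W,h_t)$ is surjective, unless $W$ has a summand of the form $\tau^lX_{t+l}$ with $l\geq0$.

We use descending induction on $t$. A map $W\to X_t$ factors through $E_{X_t}=X_{t-1}\oplus\tau X_{t+1}$, where we may take $h_t$ as the first component. By induction the component $W\to\tau X_{t+1}$ factors through $\tau X_t\to\tau X_{t+1}$. The composite $\tau X_t\to\tau X_{t+1}\to X_t$ factors through $h_t$, by the AR-triangle. This proves the Claim.

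By the Claim and \ref{star}, $\Hom(X^i_1,h)$ is surjective. By the Claim and Serre duality, $\Hom(h,W)$ is injective whenever $W$ has no summand in a certain finite set $\F$.

Take such a $W$, a map $u\colon C\to W$, and $f=\psi\phi$ as in Lemma \ref{oct}. Assume $\phi$ is not a split mono. We must show that $u$ is low. Consider the AR-triangle
\[
\tau X^i_1\xrightarrow{(f_0,f_1)}Y\oplus\tau X^i_2\xrightarrow{(g_0,g_1)}X^i_1 .
\]
We can write $\phi=\phi_0f_0+\phi_1f_1$. Then $(h-\psi\phi_0)f_0-\psi\phi_1f_1=0$, so $h-\psi\phi_0=\alpha g_0$ for some $\alpha\colon X^i_1\to X_j$. Write $\alpha=h\alpha'$. Then $\psi\phi_0=h(1-\alpha'g_0)$, and $1-\alpha'g_0$ is invertible. From $ug\psi=0$ we get $ugh=0$, and hence $ug=0$.
\end{proof}

\begin{proposition}\label{mixed}
If $\C$ is not quasi-serial, then $d\neq2$ and there is a mixed tight map between direct sums of modules in $\C$.
\end{proposition}
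\begin{proof}
By Lemma \ref{bal} we are done if there is a balanced pair. So we may assume that $\C$ is a star, and that none of the pairs $\tau^2X^i_1\to\tau X^{i'}_1\to X^i_1$ given by Lemma \ref{startight} is balanced.

Put $y=\beta(Y)$ and $a_i=\beta(X^i_1)$. For each $i\neq i'$ we then have $a_{i'}\succ\tau^{\pm1}a_i$ or $a_i\succ\tau^{\pm1}a_{i'}$, for both signs at once. This relation has no cycle, since $a_1\succ\tau^{3}a_1$ and $a_1\succ\tau^{-3}a_1$ are incompatible. So we may assume $a_{i'}\succ\tau^{\pm1}a_i$ for $i<i'$. All equalities of sequences below hold for $|n|\gg0$. By Lemma \ref{arm}, $y=\qn{p_i}e_i$ and $a_i=\qn{p_i-1}e_i$, with $e_i$ positive.

By \eqref{mesh} we have
\[
\qn2y=\tau(a_1+a_2+a_3)\succ\qn3a_1 .
\]
But $\qn3\qn{p-1}-\qn2\qn p=\tau^2\qn{p-3}$ for $p\geq3$. So $p_1=2$ and $y=\qn2a_1$. For $i=2,3$ we have $\qn2a_i\succ\qn2a_1=y$, and so $p_i\geq3$. Applying $\qn2$ to the equality in the last display gives
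\[
\qn3y=\tau\qn2(a_2+a_3)\succ\qn4a_2 .
\]
But $\qn4\qn{p-1}-\qn3\qn p=\tau^3\qn{p-4}$ for $p\geq4$. So $p_2=3$, $y=\qn3e_2$ and $a_2=\qn2e_2$.

Put $b=\beta(X^3_2)$. Then $\tau b=\qn2a_3-y$, and hence
\[
\tau^2b=\qn3y-\tau\qn2a_2-\tau y=(1+\tau^4)e_2,\qquad\tau^2(b-\tau a_2)=(1-\tau^3)e_2 .
\]
Now apply Proposition \ref{dir}(1) to the tight map $\tau X^2_1\to X^3_2$. It shows that $(1-\tau^3)e_2$ is non-zero in large degrees, so $d\neq2$. If the map were not mixed, this sequence would have one and the same strict sign for all $|n|\gg0$. That is impossible, since $e_2$ consists of positive integers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext} and Corollary \ref{poinc}]
Let $\C$ be not quasi-serial. Then $d\neq2$, and there is a mixed tight map $f\colon X\to Y$ as in Proposition \ref{mixed}. If one module of $\C$ is not extremal then none is, by \ref{add}. Then neither $X$ nor the cone of $f$ is extremal. This contradicts Proposition \ref{dir}(2).

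The corollary follows from the theorem and \eqref{serial}, which holds in every quasi-serial component.
\end{proof}

\section{Proof of Theorem \ref{ci}}

\begin{s}\label{cifacts}
In this section $A$ is a complete intersection of codimension $c\geq2$. We use the following facts, see \cite[Sections 9 and 10]{Av2}, \cite{AB} and \cite{Ei}.

We have $\pi=\pi^1\oplus\pi^2$, with $\dim\pi^1=d+c$ and $\dim\pi^2=c$. The elements of $\pi^2$ are the Eisenbud operators, and they are central in $\Sc$. For $M\in\T$ the module $\bigoplus_{n\geq0}V^n(M)$ is finitely generated over $k[\pi^2]$. So some $\chi\in\pi^2$ is injective on $V^n(M)$ for $n\gg0$, and $P_M(z)$ is rational with a pole of order $\cx M$ at $z=1$. Also $\cx M=\cx M^*$. If $\cx M\leq1$ then $M\cong M[2]$ and $\beta_n(M)$ is constant.
\end{s}

\begin{lemma}\label{nostar}
No component of $\Gau(A)$ is a star.
\end{lemma}
\begin{proof}
Suppose $\C$ is a star. By Theorem \ref{ext}, $d\neq2$ and all modules in $\C$ have complexity $c$. So they are not periodic. By \ref{star}, the center $Y$ and the vertices of the arms lie in distinct $\tau$-orbits. View them as the vertices of a tree. Put $h=(d-2)/2$. For a vertex $M$ at distance $j$ from $Y$, and for $0<x<1$, set
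\[
G_M(x)=\sum_{n\in\ZZ}\beta_n(M)x^{|n+jh|},\qquad\gamma_M=\lim_{x\to1}(1-x)^cG_M(x)>0.
\]
Put $\epsilon_M=\sum_n\epsilon_n(M)$. Multiply \eqref{mesh} in degree $n$ by $x^{|n+(j-1)h|}$ and sum over $n$. As $x\to1$ we get
\begin{equation}\label{G}
(x^h+x^{-h})G_M-\sum_{N\text{ adjacent to }M}G_N\ \longrightarrow\ \epsilon_M .
\end{equation}
In particular $2\gamma_M=\sum_N\gamma_N$. So $\gamma$ decreases linearly along each arm, and it is largest at $Y$. The three neighbors of $Y$ have values with sum $2\gamma_Y$, so
\begin{equation}\label{CS}
\sum_M\gamma_M^2\geq\gamma_Y^2+\tfrac43\gamma_Y^2>2\gamma_Y^2 .
\end{equation}
Now multiply \eqref{G} by $\gamma_M$ and sum over $M$. This gives
\[
(x^h+x^{-h}-2)\sum_M\gamma_MG_M\longrightarrow\sum_M\gamma_M\epsilon_M.
\]
As $x^h+x^{-h}-2\sim h^2(1-x)^2$, we conclude that $c=2$ and $h^2\sum\gamma_M^2=\sum\gamma_M\epsilon_M$. So some vertex is a shift of $k$. There are at most $|d-2|$ such vertices, and each has $\epsilon_M=2$. Each also has $\gamma_M=2^{d+1}$, by \eqref{dimS} and the formula $P_k(z)=(1+z)^d/(1-z)^2$. In particular $2^{d+1}\leq\gamma_Y$. Therefore
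\[
\sum_M\gamma_M^2\leq\frac{8\cdot2^{d+1}}{|d-2|}\leq\frac{4}{|d-2|\,2^d}\,\gamma_Y^2\leq2\gamma_Y^2 .
\]
This contradicts \eqref{CS}.
\end{proof}

\begin{lemma}\label{per}
Suppose $\Gau(A)$ has a component which is not quasi-serial. Then $c=2$ and $d\leq1$. Moreover there is a mixed irreducible map whose cone $C$ satisfies $C\cong C[2]$, and for which {\rm(L$_n$)} holds for $n\gg0$ and {\rm(H$_n$)} holds for $n\ll0$. Some $\chi\in\pi^2$ is bijective on $\bigoplus_nV^n(C)$.
\end{lemma}
\begin{proof}
By Proposition \ref{tri} and Lemma \ref{nostar} there is a balanced pair of irreducible maps $\tau Y\to X\to Y$. By Theorem \ref{ext}, $\cx Y=c$. By Proposition \ref{dir}(1), up to shifts the Betti numbers of the two cones add up to $\pm(\beta_n(Y)-\beta_{n-d+2}(Y))$ for $n\gg0$, with a fixed sign. The sum of these differences over $n\leq N$ telescopes and is $O(N^{c-1})$. So neither cone is extremal.

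Let $C$ be the cone of a mixed map in the pair. Proposition \ref{dir}(3) gives (L$_n$) for $n\gg0$ and (H$_n$) for $n\ll0$. Hence $\tau Y\succ X\succ Y$, and $d\leq1$ by Lemma \ref{bal}.

Choose $\chi\in\pi^2$ injective on $V^n(C)$ for $n\gg0$. Let $0\neq u\in V^n(C)$ with $n\ll0$. By \ref{tight}(a), $\Sc u$ contains all classes of large degree. As $\chi$ is central, $\chi u\neq0$. So $\beta_n(C)\leq\beta_{n+2}(C)$ for $n\ll0$, and $C^*$ has bounded Betti numbers. Thus $C\cong C[2]$, and $\chi$ is bijective in all degrees.

Each map of the pair is either mixed, and then its cone has bounded Betti numbers, or else its source has larger $\beta_n$ than its target for $n\ll0$. So $\beta_n(Y)\leq\beta_{n+2-d}(Y)+O(1)$ for $n\ll0$. This gives $c=\cx Y^*\leq2$.
\end{proof}

This proves Theorem \ref{ci}(1). For the rest of the section $\chr k\neq2$.

\begin{lemma}\label{cyc}
With notation as in Lemma \ref{per}, we have $C\cong A/(x)$, where $\ann(x)=(y)$, $\ann(y)=(x)$ and $x,y\in\m\setminus\m^2$.
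\end{lemma}
\begin{proof}
Put $V^n=V^n(C)$ and $V=\bigoplus_nV^n$. The ideal $\I$ annihilates $V$, because each element of $\I$ is killed by a power of $\chi$. If $u$ is a non-zero class, then $\chi^{-N}u$ is high for $N\gg0$, and so it generates $V^n$ for all $n\gg0$. Thus $V$ is a graded simple module over $\E[\chi^{-1}]$.

Let $\chi,\chi'$ be a basis of $\pi^2$. By Schur's lemma $\chi'$ acts on $V$ as a scalar multiple of $\chi$. So for $\nu\in\pi^1$ the element $\nu^2$ acts as $q(\nu)\chi$, where $q$ is a quadratic form in $d+2\leq3$ variables. Then $V^0\oplus V^1$ is a simple $\ZZ/2$-graded module over the Clifford algebra of $q$. As both parts are non-zero, $q\neq0$. If $q$ has rank one or two then $\dim V^n=1$ for all $n$. If $q$ has rank three then $d=1$ and $\dim V^n=2$ for all $n$.

\emph{Claim:} $q$ does not have rank three.

Suppose it does. After a shift, $0$ is the largest degree of a high class. If $u\in V^0$ is high, then the low classes in $V^0$ lie in $\Sc^0u=ku$. So all non-zero elements of $V^0$ are high, while all elements of $V^1$ are low.

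Two quadratic forms in three variables have a common non-trivial zero. So there is $0\neq\nu\in\pi^1$ with $\nu^2=0$ in $\E$. In the Clifford module we have $\dim\nu V^{-1}=1$. Choose $\lambda\in V^0\setminus\nu V^{-1}$ and $0\neq\lambda'\in\nu V^{-1}$. Form a triangle
\[
k[-1]\xrightarrow{\nu}k\xrightarrow{\iota}W\xrightarrow{\kappa}k .
\]
Then $\iota\lambda\neq0$ and $\iota\lambda'=0$. We show that $\iota\lambda$ can be neither high nor low.

If $\iota\lambda$ is high then $\partial$ factors through it. So every element of $V^1$ has the form $\xi\lambda$, where $\xi\in\Sc^1=\E^1$ factors through $\iota$. Then $\xi\nu=0$, and $\xi\in k\nu$ by the PBW theorem. This gives $\dim V^1\leq1$, which is false.

If $\iota\lambda$ is low then it factors through $\partial$, and hence through the high class $\lambda'$. Write $\iota\lambda=\zeta\lambda'$ with $\zeta\colon k\to W$. As $\nu\kappa\zeta=0$, the element $\kappa\zeta\in\Sc^0$ is not a unit, so it lies in $\I$. Since $\I$ vanishes in positive degrees, it is killed by $\chi$ and $\chi'$. Therefore $\zeta\chi=\iota\xi$ and $\zeta\chi'=\iota\xi'$ with $\xi,\xi'\in\E^2$, and then $\xi\chi'-\xi'\chi\in\nu\E$. By the PBW theorem $\E/\nu\E$ is free over $k[\chi,\chi']$. So $\xi\equiv\alpha\chi$ modulo $\nu\E$ for some $\alpha\in k$. Thus $\zeta\chi=\alpha\iota\chi$, and
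\[
\iota\lambda=\zeta\chi(\chi^{-1}\lambda')=\alpha\,\iota\lambda'=0 .
\]
This is false too, and the Claim is proved.

So all ranks in the minimal complete resolution of $C$ are one. Its differentials are alternately $x$ and $y$, for elements $x,y\in\m$ with $\ann(x)=(y)$ and $\ann(y)=(x)$. The action of $\pi^1$ on $V$ is given by their linear parts. Since $q\neq0$ it is non-zero in both parities, so $x,y\notin\m^2$.
\end{proof}

We now give
\begin{proof}[Proof of Theorem \ref{ci}(2)]
Assume there is a component which is not quasi-serial, and let $C=A/(x)$ be as above. Note that $\End_\T(C)=A/(x,y)$.

For $z\in\m$ the endomorphism $z\cdot1_C$ is low. Otherwise $\partial$ would factor through it, and all low classes would vanish. So $z\cdot1_C$ factors through any given high class $C\to k[n]$. By Serre duality $\Hom_\T(k[n],C)$ is one dimensional. Hence
\begin{equation}\label{len}
\ell(A/(x,y))\leq2 .
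\end{equation}
High classes exist in degrees of both parities and $C\cong C[2]$. So $z\cdot1_C$ factors through $k[n]$ for every $n$. The same is then true for $C[1]=A/(y)$.

\emph{Case 1: $d=1$.} The embedding dimension of $A$ is three. By \eqref{len}, $x$ and $y$ are linearly independent modulo $\m^2$. Since $xy=0$, we can write $A=k[[x,y,z]]/(xy,F)$ with $F\in(x,y,z)^2$. By \eqref{len}, $F(0,0,z)$ has order two. By Weierstrass preparation and completion of the square, we may assume $F=z^2+F_1(x)+F_2(y)$. As $A$ is reduced, $F_1$ and $F_2$ are non-zero, say of orders $r,s\geq2$. Modulo $xy$, the series $F_1+F_2$ is a unit of $k[[x,y]]$ times $\alpha x^r+\alpha'y^s$, with $\alpha,\alpha'\in k^*$. This unit is a square. Rescaling $z$, $x$ and $y$ gives the second ring in the theorem.

\emph{Case 2: $d=0$.} If $x$ and $y$ are independent modulo $\m^2$, then $A=k[[x,y]]/(xy,F_1(x)+F_2(y))$. As in Case 1 this is the first ring in the theorem.

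Otherwise $y\in(x)+\m^2$ and $x\in(y)+\m^2$. In $\T$, multiplication by any $z\in\m$ on $A/(x)$ factors through $k$. This means that the maximal ideal of $A/(x)$ is generated by the socle and $y$. By Nakayama's lemma it equals the socle, so $\ell(A/(x))=2$. Likewise $\ell(A/(y))=2$, and so $\ell(A)=4$. Then $\m^3=0$, and multiplication is a non-degenerate symmetric form on the plane $\m/\m^2$. Diagonalizing it gives $A\cong k[[x,y]]/(xy,x^2+y^2)$.

Conversely let $A$ be one of the listed rings. The modules $A/(x)$ and $A/(y)$ are periodic. Put $B=A/(x)\times_kA/(y)$. If $d=0$ then $B=A/\soc A\cong k[1]$. If $d=1$ then $B/A\cong k$, so $B=\End_A(\m)$, and $B\cong k$ in $\T$. In both cases every MCM module without free summands is a $B$-module, and $A$-linear maps between such modules are $B$-linear. This is an observation of Bass, see \cite[Chapter 4]{LW}. Let $\n$ be the maximal ideal of $B$. A map from such a module to $B$ is a split epi or has image in $\n$. So $\n\to B$ is right almost split in $\T$, and $E_B$ is a summand of $\n$.

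Put $\rho(M)=\lim_{n\to\infty}(\beta_n(M)+\beta_{n+1}(M))/n$. This function is invariant under $\tau$ and additive on AR-triangles, and $\rho(B)>0$. We have $\n=\n_1\oplus\n_2$, where $B/\n_1=A/(x)$ and $B/\n_2=A/(y)$. So $\rho(\n_i)=\rho(B)$. Since $\rho(E_B)=2\rho(B)$, the Krull-Schmidt theorem shows that $E_B$ has a summand $X$ with $\rho(X)=\rho(B)$. In a quasi-serial component we would have $\rho(M_j)=j\rho(M_1)$ by \eqref{serial}, and no summand of $E_{M_j}=M_{j-1}\oplus\tau M_{j+1}$ has this value. So the component of $B$ is not quasi-serial.
\end{proof}

\section{Proof of Theorem \ref{gr}}

In this section the hypotheses are as in \ref{graded}, and $\C$ is a component which is not quasi-serial. By Theorem \ref{ext}, $d\geq3$. Call a module \emph{gradable} if it is the completion of a graded $R$-module.

\begin{s}\label{HS}
We use the Harada-Sai lemma for MCM modules, see \cite[Chapter 6]{Y} or \cite[Chapter 15]{LW}. It provides a system of parameters $\mathbf x$ with the following property. For each bound on the multiplicity there is an $N$ such that any composite of $N$ non-isomorphisms, between indecomposable MCM modules satisfying the bound, is zero modulo $(\mathbf x)$. Such a composite induces zero on every $V^n$, because $V^n(M)$ can be computed from $M/\mathbf xM$ over $A/(\mathbf x)$.
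\end{s}

\begin{lemma}\label{gradable}
$\C$ contains a gradable module.
\end{lemma}
\begin{proof}
Let $\sigma$ be the automorphism of $A$ which multiplies $R_i$ by $2^i$. It acts on $\T$ and fixes $k$.

Suppose $\sigma^sM\cong M$ with $s\neq0$. Then $M$ has a $\sigma^s$-semilinear automorphism. Its generalized eigenspaces on the modules $M/\m^iM$ are compatible, and $R_i$ multiplies eigenvalues by $2^{si}$. So they define a grading, and $M$ is gradable.

Assume now that no module in $\C$ is gradable. Let $f\colon X\to Y$ be a mixed tight map as in Proposition \ref{mixed}, and put $Z=X[1]$. A subscript $s\in\ZZ$ will denote the image under $\sigma^s$. Fix $s$. By the previous paragraph, for all but finitely many $s'$ the object $Z_s$ has no summand in common with $Z_{s'}$ and no summand in $\F_{s'}$. We only choose such $s'$ below. We will construct arbitrarily long composites of maps between the $Z_s$ which are non-zero on some $V^m$. This contradicts \ref{HS}.

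Choose a high class $u\colon C\to k[n]$ of good degree, and $w\colon Z\to k[m]$ with $w\partial\neq0$. The sets
\[
J_s=\{j\colon k[n]\to Z_s\mid ju_s=\partial_s\}
\]
are non-empty. The action of $\sigma$ on $\Sc$ is diagonalizable, and its eigenvalues are powers of $2$. So for $\xi\in\Sc$ the element $\sigma^{-s}(\xi u_s)$ is a Laurent polynomial in $2^s$. Therefore:
\begin{equation}\label{generic}
\text{if $\xi u_s\neq0$ for one $s$, then $\xi u_s\neq0$ for all but finitely many $s$.}
\end{equation}
In what follows, a map starting at $C_s$ is called high or low with respect to $f_s$.

\emph{Case 1: for some $j\in J_0$, the map $ju_s$ is low for infinitely many $s$.} Then each $j_su_{s'}$ is low for infinitely many $s'$. Suppose $\phi\colon Z_s\to Z_0$ satisfies $w\phi j_su_s\neq0$. The identity of $Z_0$ is such a map. By \eqref{generic} we can choose $s'$ such that $j_su_{s'}$ is low and $w\phi j_su_{s'}\neq0$. Then $j_su_{s'}=\phi'\partial_{s'}=\phi'j_{s'}u_{s'}$ for some $\phi'\colon Z_{s'}\to Z_s$. So $\phi\phi'$ has the same property as $\phi$, and we can continue indefinitely.

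\emph{Case 2: for every $j\in J_0$, the map $ju_s$ is high for all but finitely many $s$.} The corresponding statement then holds for every $J_s$. Fix $j\in J_0$. Suppose $\phi\colon Z_0\to Z_s$ satisfies $\phi j\in J_s$. Again the identity is such a map. Choose $s'$ such that $\phi ju_{s'}$ is high. As $f_{s'}$ is tight, $\partial_{s'}=\phi'\phi ju_{s'}$ for some $\phi'\colon Z_s\to Z_{s'}$. So $\phi'\phi j\in J_{s'}$, and in particular $w_{s'}\phi'\phi\neq0$. We can continue indefinitely in this case too.
\end{proof}

We now give
\begin{proof}[Proof of Theorem \ref{gr}]
AR-sequences exist for graded MCM $R$-modules, and their completions are AR-sequences, see \cite{AR2} and \cite[Chapter 15]{Y}. The graded translate is $\tau M=M[d-2](a)$, where $a=a(R)$. So by Lemma \ref{gradable} all modules in $\C$ are gradable, and we may work with graded AR-triangles.

Let $t_n(M)$ be the least degree in which $\Tor^R_n(M,k)$ is non-zero. For $n\gg0$ we have
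\[
t_n(M)\geq t_{n-1}(M)+\delta,\qquad t_n(\tau M)=t_{n-d+2}(M)-a .
\]
So to get $a\leq-(d-2)\delta$ it suffices to find a graded $M\neq0$ with
\begin{equation}\label{wt}
t_n(M)\leq t_n(\tau M)\qquad\text{for }n\gg0 .
\end{equation}

Suppose case (ii) of Proposition \ref{tri} holds. By Lemma \ref{bal} we have $\tau Y\prec X\prec Y$. Choose the irreducible maps $\tau Y\to X\to Y$ homogeneous. By Proposition \ref{dir}(1) both are surjective on $V^n$ for $n\gg0$. So $\Tor_n^R(\tau Y,k)\to\Tor_n^R(Y,k)$ is injective, and \eqref{wt} holds for $M=Y$.

Suppose $\C$ is a star. Let $P$ be the sum of $Y$ and all $\tau^lX^i_{2l}$ with $l\geq1$, and let $P'$ be the sum of all $\tau^lX^i_{2l+1}$ with $l\geq0$. Grade them by starting from $Y$ and using the graded AR-triangles along each arm. The left almost split maps then send the summands of $P$ to sums of summands of $P'$, and the summands of $P'$ to sums of summands of $\tau^{-1}P$. By \ref{add} these maps are injective on $\Tor_n^R(-,k)$ for $n\gg0$. So $t_n(P)\geq t_n(P')\geq t_n(\tau^{-1}P)$, and \eqref{wt} holds for $M=\tau^{-1}P$.

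This proves the inequality. In particular $a<0$, so $A$ is a rational singularity \cite{Wa}. Finally let $R$ be standard graded, of codimension $c$. Its $h$-polynomial is symmetric of degree $a+d\leq2$, and $c\geq2$. So it is $1+cz+z^2$, and $a=2-d$. Thus $\Proj R$ is smooth of dimension $d-1$ and degree $c+2$, with canonical sheaf $\mathcal O(2-d)$. That is, it is a del Pezzo variety. A Gorenstein ring of codimension two is a complete intersection, so $c\geq3$ by Theorem \ref{ci}(1).
\end{proof}

\end{document}
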